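\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\last}{last}

\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{The number of edges in graphs of given Dushnik-Miller dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

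\begin{abstract}
A graph on $n$ vertices of Dushnik-Miller dimension $3$ is planar, so it has at most $3n-6$ edges.
Agnarsson, Felsner and Trotter~\cite{AFT} proved that the maximum in dimension $4$ is $(3/8+o(1))n^2$, and left the value of the constant open in higher dimensions.
We show that the maximum is $\frac{35}{72}n^2+\Theta(n)$ in dimension $5$ and $\frac{1297}{2596}n^2+\Theta(n)$ in dimension $6$.
For every $d\ge4$ it is $(1-1/k_d)n^2/2+\Theta(n)$, where the integer $k_d$ is asymptotic to half the number of maximal intersecting families on $d$ points.
The representations we construct carry no multi-flow, hence they come from TD-Delaunay complexes.
We deduce the largest Betti numbers of a monomial ideal with $n$ generators in five variables, up to $O(n)$.
\end{abstract}

\section{Introduction}

The Dushnik-Miller dimension~\cite{DM} of a poset is the least number of linear orders whose intersection is this poset.
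The dimension of a graph is the dimension of its vertices and edges ordered by inclusion.
Let $\ex_d(n)$ be the largest number of edges in a graph with $n$ vertices and dimension at most $d$.
By a theorem of Schnyder~\cite{Schnyder}, dimension at most $3$ means planarity, and so $\ex_3(n)=3n-6$ for $n\ge 3$.
Ho\c{s}ten and Morris~\cite{HM} found exactly when $\ex_d(n)=\binom n2$.
In an equivalent form, their condition is $n\le\lambda(d)$, where $\lambda(d)$ counts the maximal intersecting families of subsets of a $d$-element set.
For $d=4,5,6$ this number is $12$, $81$ and $2646$ (see~\cite{BMMV}).

Agnarsson, Felsner and Trotter~\cite{AFT} raised the problem of determining
\[
\mu_d=\lim_{n\to\infty}\ex_d(n)\Big/\binom n2 .
\]
They reduced it to complete multipartite graphs, using the product Ramsey theorem and the Erd\H{o}s-Stone theorem, and they proved that $\mu_4=3/4$.
To our knowledge $\mu_d$ has remained unknown for every $d\ge5$, the best bounds in the first open case being $24/25\le\mu_5\le40/41$~\cite{AFT}.\footnote{These two bounds are quoted from memory. No proof below depends on them.}
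The problem has an algebraic side.
By the work of Bayer, Peeva and Sturmfels~\cite{BPS}, $\ex_d(n)$ is also the largest number of minimal first syzygies of a monomial ideal with $n$ minimal generators in $d$ variables.
It has a geometric side too, since TD-Delaunay complexes of $\RR^{d-1}$, that is, Delaunay complexes for the distance given by a simplex, have dimension at most $d$.
The order of magnitude of their size was obtained by Boissonnat \textit{et al.}~\cite{BSTY}.

We prove here that $\mu_5=35/36$ and $\mu_6=1297/1298$, and that $1-\mu_d$ is asymptotic to $2/\lambda(d)$ as $d$ grows.
We do not obtain the exact value of $\mu_d$ for $d\ge7$.
We also replace the error term $o(n^2)$ by $\Theta(n)$ for every $d\ge4$, including $d=4$.

Gon\c{c}alves and Isenmann~\cite{GI} separated the complexes of dimension $4$ from the TD-Delaunay complexes of $\RR^3$.
They first work out what a complex forces on all of its representations by linear orders.
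They then decide whether such orders come from a point set, by looking for a multi-flow, which is the Farkas dual of a system of linear inequalities.
For a dense graph, we find that any representation forces a matching in a finite graph depending only on $d$.
Their multi-flow criterion shows that our examples are geometric.
The use of intersecting families and of lexicographic orders comes from Ho\c{s}ten and Morris~\cite{HM}, and the replacement of vertices by monotone chains comes from~\cite{AFT}.

In the second section we recall representations and define templates.
The third section expresses $\ex_d(n)$ in terms of the largest size $k_d$ of a template.
In the fourth section we relate templates to matchings between maximal intersecting families.
The main result, the computation of $k_d$, is in the fifth section.
The sixth and seventh sections deal with TD-Delaunay complexes and with monomial ideals.

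\section{Dushnik-Miller dimension of graphs}

We write $[d]=\{1,\ldots,d\}$, and $\overline S=[d]\setminus S$ for $S\subseteq[d]$.
Throughout the paper $d\ge4$.

\subsection{Representations}

\begin{definition}
Given linear orders $\le_1,\ldots,\le_d$ on a finite set $V$ and distinct $x,y\in V$, let
\[
S(x,y)=\{i\in[d] : x>_i y\}.
\]
These orders form a \emph{$d$-representation} $R$ if no set $S(x,y)$ is empty.
The simplicial complex $\Sigma(R)$ consists of the sets $F\subseteq V$ such that, for each $x\in V$, there is an index $i$ with $x\ge_i y$ for all $y\in F$.
We denote by $G(R)$ the graph formed by the vertices and edges of $\Sigma(R)$.
\end{definition}

Observe that $S(y,x)=\overline{S(x,y)}$, and that the vertex set of $G(R)$ is $V$.
For distinct $y,z\in V$ the definition reads
\begin{equation}\label{eq:edge}
yz\text{ is an edge of }G(R)\iff S(x,y)\cap S(x,z)\ne\emptyset\ \text{ for all }x\in V\setminus\{y,z\}.
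\end{equation}

\begin{theorem}[Schnyder~\cite{Schnyder}, Ossona de Mendez~\cite{Ossona}]\label{thm:rep}
A graph has dimension at most $d$ if and only if it is a subgraph of $G(R)$ for some $d$-representation $R$ on its vertex set.
\end{theorem}

\subsection{Templates}

A \emph{split} is a partition $\{Q,\overline Q\}$ of $[d]$ into two non-empty sets, called its \emph{sides}.
A set \emph{crosses} a split if it meets both sides.

\begin{definition}
A \emph{$d$-template} is a $d$-representation $T$ such that $G(T)$ is complete and such that each element $a$ has a split $\sigma_a$ which is crossed by $S(a,b)$ for all $b\ne a$.
The largest number of elements of a $d$-template is denoted $k_d$.
\end{definition}

The finiteness of $k_d$ is part of Proposition~\ref{prop:upper} below.

\begin{example}
Consider the following four orders, each increasing from left to right.
\[
\begin{array}{c|cccc}
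\le_1&a_4&a_3&a_2&a_1\\
\le_2&a_3&a_4&a_1&a_2\\
\le_3&a_2&a_1&a_4&a_3\\
\le_4&a_1&a_2&a_3&a_4
\end{array}
\]
Each set $S(a_i,a_j)$ consists of $i$ and one other index.
Hence this is a $4$-template, in which $\{i\}$ is a side of $\sigma_{a_i}$.
\end{example}

Repeating one order of a $d$-template gives a $(d+1)$-template: in each split, put the new index on the side of the index it copies.
Thus $k_d\ge4$.

Let $T$ be a template, and choose a side $Q_a$ of each split $\sigma_a$.
A \emph{blow-up} of $T$ replaces each element $a$ by a non-empty sequence $a^1,\ldots,a^{n_a}$, called a \emph{chain}.
This chain takes the place of $a$ in every order.
It is increasing in $\le_i$ if $i\in Q_a$, and decreasing otherwise.

\begin{lemma}\label{lem:blowup}
A blow-up $R$ of a template is a representation.
In $G(R)$, elements of different chains are adjacent, and so are consecutive elements of a chain.
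\end{lemma}
\begin{proof}
We have $S(a^r,b^s)=S(a,b)$ for $a\ne b$, while $S(a^r,a^s)$ is a side of $\sigma_a$ for $r\neq s$.
These sets are non-empty.

Let us check~\eqref{eq:edge} for $y=a^r$ and $z=b^s$ with $a\ne b$.
If $x$ is in the chain of a third element $c$, the two sets to compare are $S(c,a)$ and $S(c,b)$.
They meet because $ab$ is an edge of the template.
If $x$ is in the chain of $a$, they are a side of $\sigma_a$ and $S(a,b)$, which meet by the definition of a template.
The chain of $b$ is treated in the same way.

Finally $S(x,a^r)=S(x,a^{r+1})\ne\emptyset$ for every other element $x$, so $a^ra^{r+1}$ is an edge.
\end{proof}

\section{The number of edges}

In this section $d$ is fixed and $k=k_d$.
All implied constants depend on $d$ only.
Let $R$ be a $d$-representation on $n$ elements, and let $G=G(R)$.

Set $m=\lceil n^{1/(d+1)}\rceil$ and cut each order into $m$ intervals of size at most $\lceil n/m\rceil$.
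Two distinct vertices are \emph{close} if they share an interval in every order, and \emph{separated} if they share an interval in no order.
A vertex $x$ is \emph{regular} if there are vertices $x',x''$ close to $x$ such that $S(x',x)$ and $S(x'',x)$ are complementary.

\begin{lemma}\label{lem:regular}
All but $o(n)$ vertices are regular, and each vertex is separated from all but $o(n)$ vertices.
\end{lemma}
\begin{proof}
The second claim holds with the bound $d\lceil n/m\rceil$.
For the first one, partition the vertices into at most $m^d$ cells of pairwise close vertices, according to their intervals.
Let $\mathcal S(x)=\{S(y,x): y\text{ close to }x\}$.
If $x$ is not regular, then $\mathcal S(x)$ does not contain two complementary sets.

Let $x$ and $y$ be distinct non-regular vertices of one cell.
The set $S(y,x)$ lies in $\mathcal S(x)$.
Its complement lies in $\mathcal S(y)$, so $S(y,x)\notin\mathcal S(y)$.
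Thus $\mathcal S(x)\ne\mathcal S(y)$.
Each cell therefore has at most $2^{2^d}$ non-regular vertices, and $2^{2^d}m^d=o(n)$.
\end{proof}

The next lemma finds templates inside $R$.

\begin{lemma}\label{lem:clique}
Let $K$ be a clique of $G$ in which each vertex $a$ satisfies one of the following conditions.
\begin{enumerate}[(i)]
\item The vertex $a$ is regular and is separated from the other vertices of $K$.
\item The vertex $a$ has a \emph{twin}: a vertex $a'\notin K$ such that, for every $b\in K\setminus\{a\}$, $a'b$ is an edge and $S(a',b)=S(a,b)$.
\end{enumerate}
Then $|K|\le k$.
\end{lemma}
\begin{proof}
We show that the restriction of $R$ to $K$ is a template.
Its graph is complete by~\eqref{eq:edge}.
Let $a,b\in K$ be distinct.

In case (i), take $a'$ and $a''$ as in the definition of a regular vertex, and let $\sigma_a=\{S(a',a),S(a'',a)\}$.
As $a'$ is close to $a$ and $b$ is separated from $a$, we have $a'\ne b$ and $S(a',b)=S(a,b)$.
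Applying~\eqref{eq:edge} to the edge $ab$ and the vertex $a'$ shows that $S(a,b)$ meets $S(a',a)$.
For the same reason it meets $S(a'',a)$.

In case (ii), let $\sigma_a=\{S(a,a'),S(a',a)\}$.
The edge $a'b$ and the vertex $a$ show that $S(a,b)$ meets $S(a,a')$.
The edge $ab$ and the vertex $a'$ show that $S(a',b)=S(a,b)$ meets $S(a',a)$.
\end{proof}

A \emph{frame} is a clique $W$ of regular and pairwise separated vertices.
A vertex $x$ is \emph{attached} to $W$ if it is adjacent to, and separated from, every vertex of $W$.
Its \emph{type} is then the list $(S(x,w))_{w\in W}$.

\begin{lemma}\label{lem:frame}
Let $W$ be a frame.
\begin{enumerate}[(a)]
\item We have $|W|\le k$.
\item If $|W|=k$, then at most $2^{dk}$ vertices are attached to $W$.
\item If $|W|=k-1$, then the vertices attached to $W$ induce at most $2^{2dk}n$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) is a special case of Lemma~\ref{lem:clique}.

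For (b), suppose that two attached vertices $x$ and $x'$ have the same type.
Then $x'$ is a twin of $x$ for the clique $W\cup\{x\}$.
This clique has $k+1$ vertices, which contradicts Lemma~\ref{lem:clique}.

For (c), fix two types $\alpha,\beta$ and a set $Q\subseteq[d]$.
Let $E$ be the set of ordered pairs $(x,y)$ of adjacent attached vertices such that $x$ has type $\alpha$, $y$ has type $\beta$, and $S(x,y)=Q$.
Suppose that $E$ contains $(x,y)$, $(x',y)$ and $(x,y')$ with $x'\ne x$ and $y'\ne y$.
For the clique $W\cup\{x,y\}$, the vertex $x'$ is a twin of $x$ and $y'$ is a twin of $y$.
This contradicts Lemma~\ref{lem:clique} again.
Hence each pair of $E$ is the only one with its first entry or the only one with its second entry, and $|E|\le2n$.
There are at most $2^{d(2k-1)}$ choices for $(\alpha,\beta,Q)$, and every edge gives two ordered pairs.
\end{proof}

We use the stability theorem of Erd\H{o}s and Simonovits~\cite{Sim}: for fixed $k$, a graph on $n$ vertices with no clique of size $k+1$ and with at least $(1-1/k)n^2/2-o(n^2)$ edges can be made $k$-partite by deleting $o(n^2)$ edges.

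\begin{theorem}\label{thm:edges}
For every $d\ge4$,
\[
\ex_d(n)=\Bigl(1-\frac1{k_d}\Bigr)\frac{n^2}2+\Theta(n).
\]
\end{theorem}
\begin{proof}
Let $f(n)=\ex_d(n)-(1-1/k)n^2/2$.
Blow up a largest template with chains whose sizes differ by at most one.
Lemma~\ref{lem:blowup} and Theorem~\ref{thm:rep} give $f(n)\ge n-O(1)$.

For the upper bound, let $G=G(R)$ have $n$ vertices and $\ex_d(n)$ edges.
If some vertex has degree less than $(1-1/k)n$, deleting it shows that $f(n)\le f(n-1)+1/2$.
By induction it suffices to prove $f(n)=O(n)$ when $n$ is large and all degrees are at least $(1-1/k)n$.

Let us first describe the global shape of $G$.
By Lemma~\ref{lem:regular}, all but $o(n^2)$ edges join separated regular vertices.
By Lemma~\ref{lem:frame}(a), these edges form no clique of size $k+1$.
Choose a partition $V_1,\ldots,V_k$ of the vertices which maximizes the number of edges between different classes.
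By the stability theorem, only $o(n^2)$ edges lie inside the classes.
So $(1-1/k)n^2/2-o(n^2)$ edges join different classes.
It follows that $|V_j|=n/k+o(n)$ for all $j$, and that all but $o(n^2)$ pairs of vertices from different classes are edges.

Pick $w_j\in V_j$ uniformly and independently at random, and let $W=\{w_1,\ldots,w_k\}$.
With probability $1-o(1)$ this set is a frame.
Moreover, any given vertex is separated from all of $W$ with probability $1-o(1)$, uniformly in this vertex.

Let $\varepsilon=1/(8k)$.
Call a vertex \emph{heavy} if it has at least $\varepsilon n$ neighbors in its own class, and \emph{light} otherwise.
By the choice of the partition, a heavy vertex has at least $\varepsilon n$ neighbors in each class.
So for a given heavy vertex, the probability that $W$ is a frame to which it is attached is at least $\varepsilon^k-o(1)\ge\varepsilon^k/2$.
Taking expectations in Lemma~\ref{lem:frame}(b), we see that there are at most $2^{dk+1}\varepsilon^{-k}$ heavy vertices.
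They are incident to $O(n)$ edges.

Now let $xy$ be an edge between two light vertices of $V_j$.
By the degree condition, each of $x$ and $y$ has at most $\varepsilon n+o(n)$ non-neighbors outside $V_j$.
Thus, with probability at least $1-2k\varepsilon-o(1)\ge1/2$, the set $W\setminus\{w_j\}$ is a frame to which both $x$ and $y$ are attached.
Taking expectations in Lemma~\ref{lem:frame}(c), we see that $V_j$ contains at most $2^{2dk+1}n$ such edges.

We have shown that $O(n)$ edges lie inside the classes.
At most $(1-1/k)n^2/2$ edges join different classes, and so $f(n)=O(n)$.
\end{proof}

In particular $\mu_d=1-1/k_d$.
It also follows that $k_d$ is the largest $k$ such that all $k$-colorable graphs have dimension at most $d$.
Indeed, such graphs are subgraphs of blow-ups when $k=k_d$, whereas large balanced complete $(k_d+1)$-partite graphs have too many edges.

\section{Maximal intersecting families}

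A family of non-empty subsets of $[d]$ is \emph{intersecting} if any two of its members meet.
From now on, a \emph{maximal family} is an intersecting family that is maximal for inclusion.
Such a family is closed under taking supersets, and it contains exactly one side of each split.
Conversely, an intersecting family that contains $[d]$ and a side of each split is maximal.
The number of maximal families is $\lambda(d)$.

Let $S$ be a minimal member of a maximal family $\FF$.
Then $S\ne[d]$, and $\overline S$ meets every other member of $\FF$, since none of them is contained in $S$.
So replacing $S$ by $\overline S$ gives a maximal family $\FF^S$.
We call this operation a \emph{flip}, and we say that the split $\{S,\overline S\}$ is \emph{flippable} at $\FF$.
The same split is flippable at $\FF^S$, and flipping it there gives back $\FF$.
We will use the following observation:
\begin{equation}\label{eq:min}
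\text{if $\FF\ne\GG$ are maximal families, then some minimal member of $\FF$ is not in $\GG$.}
\end{equation}
Otherwise $\FF$ would be contained in $\GG$.

\begin{definition}
The \emph{flip graph} $\Phi_d$ has the maximal families as vertices, two of them being adjacent when they differ by a flip.
\end{definition}

This graph was studied by Loeb and Meyerowitz~\cite{LM}.
In the argument of Ho\c{s}ten and Morris, each vertex of a complete graph occupies one maximal family.
An element of a template turns out to occupy a whole edge of $\Phi_d$.

\begin{proposition}\label{prop:upper}
If there is a $d$-template with $k$ elements, then $\Phi_d$ has a matching with $k$ edges.
In particular $k_d\le\lambda(d)/2$.
\end{proposition}
\begin{proof}
For an element $a$ of the template, let $\cA_a=\{S(a,b):b\ne a\}$ and $\sigma_a=\{Q,\overline Q\}$.
By~\eqref{eq:edge} and the definition of a template, both $\cA_a\cup\{Q\}$ and $\cA_a\cup\{\overline Q\}$ are intersecting.
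Extend them to maximal families $\FF$ and $\GG$, which are necessarily distinct.
By~\eqref{eq:min}, $\FF$ has a minimal member $S\notin\GG$.
In particular $S\notin\cA_a$.
Hence $\FF$ and $\FF^S$ both contain $\cA_a$, and we assign this edge of $\Phi_d$ to $a$.

For $a\ne b$, no maximal family contains both $\cA_a$ and $\cA_b$, because $S(a,b)$ and $S(b,a)$ are disjoint.
The assigned edges thus form a matching.
\end{proof}

We now single out matchings that do give templates.
The rule is of the same kind as the matchings that Forman~\cite{Forman} derives from decision trees.

\begin{definition}
Let $\prec$ be a linear order on the splits.
For a maximal family $\FF$, let $\last(\FF)$ be the last split that is flippable at $\FF$.
Let $\FF'$ be the family obtained from $\FF$ by flipping this split.
If $\last(\FF')=\last(\FF)$, then $\{\FF,\FF'\}$ is a \emph{$\prec$-pair}, and both families are said to be \emph{paired}.
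\end{definition}

Each family belongs to at most one $\prec$-pair, so the $\prec$-pairs form a matching of $\Phi_d$.

\begin{proposition}\label{prop:lower}
For every order $\prec$ there is a $d$-template $T_\prec$ with one element for each $\prec$-pair.
\end{proposition}
\begin{proof}
Choose one family in each pair.
These families are the elements of $T_\prec$.
Given $i\in[d]$ and a family $\FF$, form a binary word with one letter for each split, the splits being listed according to $\prec$.
The letter is $1$ if $i$ lies in the side that belongs to $\FF$, and it is $0$ otherwise.
Let $\le_i$ compare these words lexicographically.
For every $i$, the words of two families differ exactly at the splits on which these families disagree.
So the relations $\le_i$ are linear orders, and
\begin{equation}\label{eq:lex}
S(\FF,\GG)\text{ is the side belonging to $\FF$ of the first split on which $\FF$ and $\GG$ disagree.}
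\end{equation}
In particular we have a representation.

Let $\FF$ be an element, let $\{\FF,\FF'\}$ be its pair, and let $\sigma=\last(\FF)=\last(\FF')$.
Let $\GG$ be another element.
One of $\FF,\FF'$, say $\FF^*$, agrees with $\GG$ on $\sigma$.
As $\GG\ne\FF^*$, by~\eqref{eq:min} these two families disagree on some split that is flippable at $\FF^*$.
This split is not $\sigma$, so it precedes $\sigma$.
Since $\FF$ and $\FF'$ differ only on $\sigma$, it follows from~\eqref{eq:lex} that $S(\FF,\GG)\in\FF\cap\FF'$.

All the sets $S(\FF,\GG)$ lie in $\FF$, so they pairwise meet.
By~\eqref{eq:edge} the graph $G(T_\prec)$ is complete.
One side of $\sigma$ lies in $\FF$ and the other one lies in $\FF'$, so each set $S(\FF,\GG)$ crosses $\sigma$.
\end{proof}

\section{The values of $k_d$}

To show that a matching of $\Phi_d$ is maximum, we use a bipartition.
Say that $\FF$ \emph{ignores} $j\in[d]$ if adding $j$ to a set never changes whether this set belongs to $\FF$.
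Let $\cD_i$ be the family of all sets containing $i$.
It is maximal, and it ignores every $j\ne i$.

\begin{lemma}\label{lem:parity}
The graph $\Phi_d$ has a bipartition in which all the families that ignore some element are on the same side.
\end{lemma}
\begin{proof}
Let $\pi(\FF)$ be the parity of $|\FF\setminus\cD_1|$.
For any two maximal families, $|\FF\setminus\GG|$ is the number of splits on which they disagree.
Hence $|\FF\setminus\GG|\equiv\pi(\FF)+\pi(\GG)\pmod 2$.
In particular a flip changes $\pi$.

If $\FF$ and $\GG$ both ignore $j$, then adding or removing $j$ pairs up the members of $\FF\setminus\GG$, and so $\pi(\FF)=\pi(\GG)$.
Any two families $\cD_i$ ignore a common element, so $\pi(\cD_i)=0$ for all $i$.
A family ignoring $j$ can be compared with $\cD_i$ for some $i\ne j$, and thus it also has $\pi=0$.
\end{proof}

\begin{theorem}\label{thm:main}
We have $k_4=4$, $k_5=36$ and $k_6=1298$. Consequently
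\[
\ex_4(n)=\frac38n^2+\Theta(n),\qquad
\ex_5(n)=\frac{35}{72}n^2+\Theta(n),\qquad
\ex_6(n)=\frac{1297}{2596}n^2+\Theta(n).
\]
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:upper} and~\ref{prop:lower} and Theorem~\ref{thm:edges}, it is enough to give, in each case, an order $\prec$ whose pairs form a maximum matching of the announced size.
An \emph{$r$-split} is a split whose smaller side has $r$ elements.

The only maximal family containing $\{i\}$ is $\cD_i$.
If $\FF$ contains no singleton, then its members of size $2$ are the edges of a graph $\Gamma(\FF)$ on $[d]$.
These edges pairwise meet, so they form a triangle or a star, possibly empty.
Let $\cN_i$ be the family obtained from $\cD_i$ by flipping its only minimal member $\{i\}$.
The minimal members of $\cN_i$ are $[d]\setminus\{i\}$ and the sets $\{i,j\}$ with $j\ne i$.
In our three orders the $1$-splits come after the $2$-splits, so $\{\cD_i,\cN_i\}$ is a pair for every $i$.

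\medskip\noindent\emph{The case $d=4$.}
A family without a singleton is determined by its graph, which has one edge from each of the three $2$-splits.
If this graph is a star, the family is some $\cN_i$.
If it is a triangle, the family consists of the sets containing two vertices of the triangle, and it ignores the fourth element.
So there are $4$ pairs, and by Lemma~\ref{lem:parity} the unpaired families are all on one side of $\Phi_4$.
The matching is therefore maximum.

\medskip\noindent\emph{The case $d=5$.}
A family $\FF$ without a singleton consists of the edges of $\Gamma(\FF)$, the $3$-sets whose complement is not an edge, and all the larger sets.
Every triangle and every star gives a maximal family in this way.

A flip changes the number of members of size at most $2$ by exactly one.
This number is $5$ for $\cD_i$.
It is even exactly when $\Gamma(\FF)$ is a star with $0$, $2$ or $4$ edges, which happens for $1+30+5=36$ families.
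Each edge of $\Phi_5$ contains one of these families, so a matching has at most $36$ edges, and no two of these families are adjacent.
It remains to find an order for which all $36$ are paired.

Identify a $2$-split with its side of size $2$.
List first the $2$-splits avoiding $1$, then the $2$-splits containing $1$, and then the $1$-splits.
Let $\FF$ be a family without a singleton.
A $2$-split is flippable at $\FF$ if and only if it meets every edge of $\Gamma(\FF)$, and the flip adds it to $\Gamma(\FF)$ or removes it.
A $1$-split is flippable at $\FF$ only if $\Gamma(\FF)$ is a star with $4$ edges, that is, only if $\FF$ is some $\cN_i$.
These five families are paired.
The family with the empty graph is paired with the family whose only edge is the last $2$-split.

Now let $\Gamma(\FF)=\{ab,ac\}$, and let $u,v$ be the two remaining elements.
The splits flippable at $\FF$ are $ab$, $ac$, $bc$, $au$ and $av$.
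One of them contains $1$, so $\last(\FF)$ contains $1$.
Up to symmetry there are three possibilities.
\begin{itemize}
\item If $\last(\FF)=bc$, the flip gives a triangle, whose flippable splits are $ab$, $ac$ and $bc$.
\item If $\last(\FF)=au$, the flip gives a star with three edges, whose flippable splits are $ab$, $ac$, $au$ and $av$.
\item If $\last(\FF)=ab$, the flip gives the single edge $ac$.
The only flippable splits that are new are $cu$ and $cv$.
As $1\in\{a,b\}$, they avoid $1$, and hence they precede $ab$.
\end{itemize}
In each case the last flippable split is unchanged, and $\FF$ is paired.
Thus $k_5=36$.

\medskip\noindent\emph{The case $d=6$.}
List first the $2$-splits, then the $1$-splits, and then the $3$-splits.
For a family $\FF$ without a singleton, a $3$-split is flippable if and only if neither of its sides contains an edge of $\Gamma(\FF)$.
Flipping a $3$-split does not change $\Gamma(\FF)$, so it does not change the set of flippable $3$-splits.
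Therefore every family with a flippable $3$-split is paired.
This covers all the families whose graph is a star with at most three edges, since we can put the leaves on one side of a $3$-split and the center on the other.

If $\Gamma(\FF)$ is a triangle or a star with at least four edges, then every $3$-split has a side containing an edge.
In this case $\Gamma(\FF)$ determines $\FF$.
The stars with five edges give the families $\cN_i$, which are paired with the families $\cD_i$.
Each of the $20$ triangles gives the family of sets containing two of its vertices.
Each of the $30$ stars with four edges gives the family of sets that contain an edge of the star or all four leaves.
Each of these $50$ families ignores an element, so by Lemma~\ref{lem:parity} they are all on one side of $\Phi_6$.
The other families are paired among themselves.
Hence the matching is maximum, and its size is $(\lambda(6)-50)/2=(2646-50)/2=1298$.
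\end{proof}

For large $d$ a random order is almost optimal.

\begin{theorem}\label{thm:large}
As $d\to\infty$, there is an order $\prec$ for which all but $O(d^{5/2}2^{-d})\lambda(d)$ maximal families are paired.
Consequently
\[
k_d=\bigl(1-O(d^{5/2}2^{-d})\bigr)\frac{\lambda(d)}2 .
\]
\end{theorem}
\begin{proof}
Choose $\prec$ uniformly at random.
Let $\FF$ be a maximal family with $t$ minimal members, and let $S$ be one of them.
A minimal member of $\FF^S$ is either $\overline S$, or a minimal member of $\FF$, or a set of the form $S\cup\{i\}$.
So at most $t+d$ splits are flippable at $\FF$ or at $\FF^S$.
With probability at least $1/(t+d)$ the last of them is $\{S,\overline S\}$, and then $\{\FF,\FF^S\}$ is a pair.
These events are disjoint for the $t$ choices of $S$.
Thus $\FF$ is unpaired with probability at most $d/(t+d)\le d/t$.

Write $\lambda=\lambda(d)$ and $s=(\log_2\lambda)/(2d)$.
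A maximal family is determined by its minimal members, so at most $2^{ds}=\sqrt\lambda$ families have $t\le s$.
The expected number of unpaired families is therefore at most
\[
\sqrt\lambda+\frac{2d^2}{\log_2\lambda}\,\lambda .
\]

It remains to recall the classical lower bound on $\lambda$.
For each set of size $\lfloor d/2\rfloor$ containing $1$, choose either this set or its complement.
Every such choice is an intersecting family, and different choices extend to different maximal families.
Hence $\log_2\lambda\ge\binom{d-1}{\lfloor d/2\rfloor-1}=\Omega(2^d/\sqrt d)$, which proves the first claim.
The second claim follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\section{Link with TD-Delaunay complexes}

Let $H_d\simeq\RR^{d-1}$ be the hyperplane of $\RR^d$ where the coordinates sum to $1$.
Let $P\subset H_d$ be a finite set in which no two points have a coordinate in common.
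The \emph{TD-Delaunay complex} of $P$ has as faces the sets $P\cap C$, where $C$ is a simplex of the form $\{x\in H_d : x_i\le c_i\text{ for all }i\}$ with no point of $P$ in its interior.
Not every complex $\Sigma(R)$ is of this kind, and Gon\c{c}alves and Isenmann identified the obstruction.

\begin{definition}[\cite{GI}]
Given a $d$-representation $R$, let $G^i(R)$ be the graph $G(R)$ with each edge directed upward in $\le_i$.
A \emph{multi-flow} assigns non-negative weights $\varphi_i$ to the arcs of $G^i(R)$, for each $i\in[d]$, in such a way that the incoming weight minus the outgoing weight at any given vertex does not depend on $i$.
This common value is the \emph{divergence} of the vertex.
\end{definition}

\begin{theorem}[Gon\c{c}alves and Isenmann~\cite{GI}]\label{thm:GI}
Every TD-Delaunay complex of $H_d$ equals $\Sigma(R)$ for some $d$-representation $R$.
If a $d$-representation $R$ has no non-zero multi-flow, then $\Sigma(R)$ is a TD-Delaunay complex of $H_d$.
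\end{theorem}

The representations built in the previous sections pass this test.

\begin{proposition}\label{prop:flow}
A blow-up $R$ of a template $T_\prec$ has no non-zero multi-flow.
\end{proposition}
\begin{proof}
We first claim that every set $U$ of at least two elements has a partition into non-empty sets $Y$ and $Z$ such that $S(y,z)$ is the same set $Q$ for all $y\in Y$ and $z\in Z$.
If $U$ lies in one chain, cut it into an initial part and a final part.
Otherwise, consider the families whose chains meet $U$, and take the first split on which they do not all agree.
Divide $U$ according to the side of this split that each family contains.
The claim then follows from~\eqref{eq:lex}.

Suppose that there is a non-zero multi-flow.
Let $U$ be the set of endpoints of the arcs having positive weight in some $\varphi_i$, and choose the multi-flow so that $U$ is as small as possible.
Take $Y$, $Z$ and $Q$ as in the claim, and let $D$ be the sum of the divergences over $Y$.
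For $i\in Q$, all the arcs of $G^i(R)$ between $Y$ and $Z$ are directed toward $Y$, so their total weight is $D$.
For $i\notin Q$ they are all directed toward $Z$, so their total weight is $-D$.
Both $Q$ and $\overline Q$ are non-empty, hence $D=0$, and all these arcs have weight zero.
The restrictions of the weights to $Y$ and to $Z$ are then multi-flows.
One of them is non-zero, which contradicts the choice of $U$.
\end{proof}

\begin{corollary}
The largest number of edges in a TD-Delaunay complex of $n$ points is $\frac38n^2+\Theta(n)$ in $\RR^3$, $\frac{35}{72}n^2+\Theta(n)$ in $\RR^4$, and $\frac{1297}{2596}n^2+\Theta(n)$ in $\RR^5$.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorems~\ref{thm:GI} and~\ref{thm:main}.
For the lower bounds, take balanced blow-ups of the templates $T_\prec$ from the proof of Theorem~\ref{thm:main}.
They have enough edges by Lemma~\ref{lem:blowup}, and their complexes are TD-Delaunay by Proposition~\ref{prop:flow} and Theorem~\ref{thm:GI}.
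\end{proof}

\section{Link with monomial ideals}

For a monomial ideal $I$ in $d$ variables over a field, let $\beta_i(I)$ be the rank of the $i$-th module in a minimal free resolution of $I$.
Thus $\beta_0(I)$ is the number of minimal generators.
Let $\beta_i(n,d)$ be the maximum of $\beta_i(I)$ over the monomial ideals with $n$ minimal generators.
Bayer, Peeva and Sturmfels~\cite{BPS} bounded these numbers with the upper bound theorem for polytopes, and noted that the resulting bounds are not always attained.

Given a $d$-representation $R$ on $n$ elements, let $I_R$ be the ideal generated by the monomials $\prod_i x_i^{r_i(v)}$, where $r_i(v)\in[n]$ is the rank of the element $v$ in $\le_i$.
Let $I_R^*=I_R+(x_1^{n+1},\ldots,x_d^{n+1})$.
Both ideals are generic in the sense of~\cite{BPS}.
The Scarf complex of an ideal consists of the sets of minimal generators whose least common multiple is shared by no other such set.
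For $I_R$ this complex is $\Sigma(R)$.
For $I_R^*$ it is a complex $\Sigma^*(R)$ with $d$ additional vertices, which contains $\Sigma(R)$ as an induced subcomplex.
Writing $f_i$ for the number of faces with $i+1$ vertices, we need three results of~\cite{BPS}.
\begin{itemize}
\item We have $\beta_i(I_R)=f_i(\Sigma(R))$ and $\beta_i(I_R^*)=f_i(\Sigma^*(R))$.
\item If $R$ orders the minimal generators of a monomial ideal $I$ by their exponents, with ties broken arbitrarily, then $\beta_i(I)\le f_i(\Sigma(R))$.
\item The complex $\Sigma^*(R)$ is a triangulation of the simplex spanned by the $d$ additional vertices. The other vertices are interior, as their monomials involve every variable. Adding this simplex as a face thus gives a simplicial sphere of dimension $d-1$.
\end{itemize}
The first two results give $\beta_1(n,d)=\ex_d(n)$, so Theorems~\ref{thm:edges}, \ref{thm:main} and~\ref{thm:large} apply directly to first syzygies.
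In five variables we obtain all the Betti numbers.

\begin{theorem}
Up to an error $O(n)$, the numbers $\beta_1(n,5)$, $\beta_2(n,5)$, $\beta_3(n,5)$ and $\beta_4(n,5)$ are respectively equal to
\[
\frac{35}{72}n^2,\qquad\frac{35}{18}n^2,\qquad\frac{175}{72}n^2,\qquad\frac{35}{36}n^2 .
\]
\end{theorem}
\begin{proof}
In a simplicial sphere of dimension $4$, the Dehn-Sommerville relations read
\[
f_2=4f_1-10f_0+20,\qquad f_3=5f_1-15f_0+30,\qquad f_4=2f_1-6f_0+12 .
\]
Let $(c_1,c_2,c_3,c_4)=(1,4,5,2)$.
For a $5$-representation $R$ on at most $n$ elements, the additional vertices of $\Sigma^*(R)$ lie on $O(n)$ edges.
Hence
\[
f_i(\Sigma^*(R))=c_i\,f_1(\Sigma(R))+O(n).
\]
Every monomial ideal $I$ with $n$ minimal generators satisfies $\beta_i(I)\le f_i(\Sigma(R))\le f_i(\Sigma^*(R))$ for some $R$.
This gives $\beta_i(n,5)\le c_i\ex_5(n)+O(n)$.

Conversely, let $R$ be a representation on $n-5$ elements whose graph has $\ex_5(n-5)$ edges.
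The ideal $I_R^*$ has $n$ minimal generators, and $\beta_i(I_R^*)=c_i\ex_5(n-5)+O(n)$.
Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Conclusion}

The integer $k_d$ lies between the largest number of $\prec$-pairs and the matching number of $\Phi_d$.
These two bounds coincide for $d=4,5,6$, and their ratio tends to $1$.
Do they coincide for every $d$?
The first open case concerns the graph $\Phi_7$, which has $1\,422\,564$ vertices.
By Proposition~\ref{prop:flow}, a positive answer would also show that TD-Delaunay complexes of $\RR^{d-1}$ always reach the density $\mu_d$.

Theorem~\ref{thm:edges} leaves the coefficient of the linear term undetermined, even for $d=4$.
It would be interesting to know whether multi-flows have an effect at this scale, that is, whether graphs of dimension $d$ can have $\Omega(n)$ more edges than any TD-Delaunay complex of $n$ points in $\RR^{d-1}$.

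\end{document}
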